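\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\sS}{\mathscr S}
\newcommand{\p}{\partial}
\newcommand{\bt}{\mathbf t}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}

\title[Hexagonal flow of networks up to the first change of topology]{Crystalline hexagonal curvature flow of networks: uniqueness and regularity up to the first change of topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

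\begin{document}

\begin{abstract}
We consider planar networks with triple junctions moving by crystalline curvature, the Wulff shape being a regular hexagon. We prove that every embedded network with a Lipschitz Cahn-Hoffman field generates a unique flow, and that this flow can stop only when an entire curve shrinks to a point. In particular, the polygonal flow of Bellettini, Kholmatov and Almuratov continues uniquely through every loss of segments which does not change the topology.
\end{abstract}

\maketitle

\section{Introduction}

Grain boundaries in a thin polycrystal are commonly modelled by a planar network $\sS$ following the gradient flow of the anisotropic length
$$
\ell_\phi(\sS)=\int_\sS\phi^o(\nu)\,d\mathcal H^1 .
$$
In the Euclidean case a smooth flow exists until a curve disappears or the curvature blows up \cite{MNT,MNPS}. That the second event cannot occur without the first is a network version of Grayson's theorem \cite{Gr}; it was proved for triods in \cite{MMN}, see also \cite{Pl,MNP} for networks with at most two junctions. Kr\"oner, Novaga and Pozzi \cite{KNP} extended the alternative to triods with a smooth elliptic anisotropy, and posed the crystalline case as an open problem.

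For crystalline anisotropies the available results concern polygonal networks, whose motion reduces to ordinary differential equations \cite{BCN,BK}. The closest one is due to Bellettini, Kholmatov and Almuratov \cite[Theorem 1.1]{BKA}. They take a regular hexagon as Wulff shape and start from a \emph{simple} network: all segments are parallel to facets and all angles are of $120^\circ$. They obtain a unique flow by parallel translation on a maximal interval $[0,T^\dag)$, and some \emph{segment} vanishes at $T^\dag$ if this time is finite. For a single closed polygon the loss of a segment is harmless, see \cite{Is}. For a network it may destroy the angle condition, and new arcs may then issue from a junction, as observed in \cite{BCN}.

We keep the hexagonal anisotropy and work with \emph{regular} networks, which are only required to carry a Lipschitz Cahn-Hoffman field (Definition \ref{def:network}). A \emph{curve} of a network is a whole edge, ending at junctions or at infinity. Our main result is the following (see Theorem \ref{teo:main}).

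\begin{theorem}\label{teo:intro}
Every regular network, in particular every simple one, generates a unique regular flow on a maximal interval $[0,T^*)$. If $T^*<+\infty$, then the flow has a limit as $t\nearrow T^*$, and the length of an entire curve tends to zero.
\end{theorem}

Thus neither curvature blow-up nor self-contact can occur first, whatever the number of junctions. For simple data the flow coincides with that of \cite{BKA} on $[0,T^\dag)$, and $T^*>T^\dag$ unless a whole curve vanishes at $T^\dag$. In Example \ref{exa:trail} we have $T^\dag<T^*=+\infty$, and the flow necessarily leaves the class considered in \cite{BKA}.

\begin{corollary}\label{cor:intro}
The flow of a regular triod (three unbounded curves) exists for all times. For a regular spoon (a loop enclosing area $A_0$ and one unbounded curve) we have $T^*=\sqrt3A_0/10$, and the loop shrinks to a point at that time.
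\end{corollary}

The criterion of Theorem \ref{teo:intro} is optimal for flows of fixed topology. We do not continue the flow beyond the disappearance of a curve. The existence of a global flow with locally finitely many changes of topology is not settled here.

The proof rests on the fact that, for the hexagon, the Cahn-Hoffman field is described by one scalar function $\theta$, continuous across the junctions. Existence follows by approximation with simple networks. Uniqueness follows from a maximum principle for the area between two flows. Pairing the swept area with an angle function is an idea from Lagrangian mean curvature flow, used for Euclidean networks in \cite{INS}; see also the uniqueness argument in \cite{SS}. To exclude singularities we show that, near a singular point, the parts of the network with extremal directions move with bounded speed. They must then close a neck of width $O(T^*-t)$ around an area of order at least $T^*-t$. We rule this out by comparing chords with enclosed areas, in the spirit of \cite{Ha,Hu,MNT}, with a correction term adapted to the crystalline setting. No monotonicity formula of Gaussian type is used.

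\section{Preliminaries}

\subsection{Notation}
The Wulff shape $B^\phi=\{\phi\le1\}$ is the regular hexagon circumscribed about the unit circle with two horizontal facets, and $\phi^o$ is the dual norm. We write $v^\perp$ for the counterclockwise rotation of $v$ by $90^\circ$, and set
$$
v\wedge v':=v^\perp\cdot v',\qquad e_k:=(\cos\tfrac{k\pi}3,\sin\tfrac{k\pi}3),\qquad \|v\|:=\phi^o(v^\perp),
$$
so that $\|e_k\|=1$. Lengths of paths and the arclength $s$ refer to $\|\cdot\|$, while distances in the plane are Euclidean. The normal $\nu$ is the unit tangent rotated by ${}^\perp$.

\subsection{Regular networks}
A \emph{Cahn-Hoffman (CH) field} on an oriented curve is a field $N$ with values in $\p B^\phi$ such that $N\cdot\nu=\phi^o(\nu)$ a.e. On a network we always require the \emph{balance condition}: the three values at a junction sum to zero when the curves are oriented away from it.

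\begin{definition}[\textbf{Regular network}]\label{def:network}
A \emph{regular network} is a connected embedded network of finitely many Lipschitz curves, with $n\ge1$ junctions, all triple, which admits a Lipschitz CH field. Each unbounded curve must end with a half-line parallel to some $e_k$.
\end{definition}

Simple networks with at least one junction are regular \cite[Section 2]{BKA}. We view a network as the image of a metric graph $G$. Write $N=\bt(\vartheta)^\perp$, where
$$
\bt(\vartheta):=e_k+\tfrac1{\sqrt3}(2\vartheta-2k-1)\,e_k^\perp\quad\text{for }\vartheta\in[k,k+1],\ k\in\mathbb Z .
$$
The CH condition says that the tangent $v$ satisfies $\bt(\vartheta)\cdot v=\|v\|$, that is, $v\in\cC(\vartheta)$, where
$$
\cC(\vartheta):=\R_+e_k\quad\text{for }k<\vartheta<k+1,\qquad \cC(k):=\R_+e_{k-1}+\R_+e_k .
$$
These cones are ordered: if $\vartheta<\vartheta'$, no direction of $\cC(\vartheta)$ has a larger angle than a direction of $\cC(\vartheta')$. Moreover, if $\vartheta$ oscillates by at most $\epsilon<1$ on an arc whose chord has angle $\frac\pi3\omega$, then, for a suitable determination of $\omega$,
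\begin{equation}\label{chord}
\omega-\epsilon\le\vartheta\le\omega+1+\epsilon\quad\text{on the arc.}
\end{equation}

Reversing the orientation adds $3$ to $\vartheta$. The boundary of $B^\phi$ meets its translate by one of its own points in exactly two points. Hence the balance condition holds if and only if the three parameters are $\vartheta,\vartheta+2,\vartheta+4$ modulo $6$. On a tree contained in $G$ we can therefore write
$$
\vartheta=\theta+j,
$$
where $\theta$ is a \emph{continuous} real function and $j$ is an integer on each oriented edge. Along a path, $j$ jumps by $+1$ when the path turns left at a junction and by $-1$ when it turns right. The function $\theta$ is defined up to an integer constant.

\subsection{Grades}
We say that the direction $e_{k+j}$ has \emph{grade} $k$. The tangent has grade $k$ where $k<\theta<k+1$, and it is a nonnegative combination of the grades $k-1$ and $k$ where $\theta=k$. Let $G^{\ge k}$ be the essential closure of the set where the tangent has a nonzero component of grade at least $k$, and define $G^{\le k}$ likewise. Then
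$$
\theta\ge k\ \text{ on }G^{\ge k},\qquad \theta\le k\ \text{ off }G^{\ge k},\qquad 
\theta\le k+1\ \text{ on }G^{\le k},\qquad \theta\ge k+1\ \text{ off }G^{\le k}.
$$
Let $d(\sS)$ be the infimum of the lengths of the paths joining $G^{\le k-1}$ to $G^{\ge k+1}$ for some $k$, the grades being continued along the path. It is positive, since $\theta$ is Lipschitz.

An arc, or a union of three arcs issuing from a junction, is a \emph{monotone piece} if at most two consecutive grades occur in it. The tangent of each arc then lies in a sector of $60^\circ$, and the three sectors at a junction differ by rotations of $120^\circ$. In a monotone piece the intrinsic and Euclidean distances are comparable, with an absolute constant.

\section{$\phi$-curvature flow of regular networks}

\begin{definition}[\textbf{Regular flow}]\label{def:flow}
A family $\{\sS(t)\}_{t\in[0,T)}$ of regular networks is a \emph{regular flow} if for every $T'<T$ there is a Lipschitz map $\gamma:G\times[0,T']\to\R^2$ such that:
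\begin{itemize}
\item[(a)] $\gamma(\cdot,t)$ is a homeomorphism onto $\sS(t)$, the speed $|\gamma_\xi|$ is bounded away from zero, and $\gamma$ is independent of $t$ outside a compact subset of $G$;
\item[(b)] there are CH fields $N(\cdot,t)$, measurable in $t$ and with equibounded Lipschitz constants, such that $\gamma_t\cdot\nu=-\phi^o(\nu)\,\mathrm{div}_{\sS(t)}N$ a.e.
\end{itemize}
\end{definition}

The polygonal flows of \cite{BKA} starting from simple networks are regular flows.

\begin{theorem}[\textbf{Existence, uniqueness and maximal time}]\label{teo:main}
Let $\sS^0$ be a regular network. There are $T^*\in(0,+\infty]$ and a regular flow on $[0,T^*)$ starting from $\sS^0$, of which every regular flow starting from $\sS^0$ is a restriction. If $T^*<+\infty$, then suitable parametrizations of $\sS(t)$ converge uniformly as $t\nearrow T^*$, the lengths of the bounded curves converge, and at least one of their limits is zero.
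\end{theorem}

The proof is completed in Section \ref{sec:proof}. The rest of this section contains auxiliary results, valid for any regular flow. Until Section \ref{sec:examples} we rescale time by the factor $2/\sqrt3$. Since $\theta_\xi=0$ a.e. on $\{\theta\in\mathbb Z\}$, the law of motion becomes
\begin{equation}\label{law}
\gamma_\xi\wedge\gamma_t=\theta_\xi .
\end{equation}
Thus the normal velocity is $V:=\theta_s$, and a graph $y=u(x,t)$ satisfies $u_t=\theta_x$. We put
$$
K(t):=\int_{\sS(t)}V^2\,ds .
$$
The chord of a fixed short arc varies continuously in time. By \eqref{chord}, the functions $\theta(\cdot,t)$ can therefore be normalized so that $\theta$ oscillates by less than $5/4$ on every small space-time box. We always use this normalization, which makes the grades at different times comparable.

\subsection{The curvature}
Let $\cL(t)$ be the length of the image of a large fixed compact part of $G$. We call $\theta$ \emph{harmonic} on an open set if it is affine in $s$ on the edges and its outgoing slopes sum to zero at the junctions.

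\begin{lemma}\label{lem:curv}
The function $\cL$ is locally Lipschitz, and for a.e. $t$ the following holds.
\begin{itemize}
\item[\rm(a)] $\cL'=-\frac2{\sqrt3}K$, and $N(\cdot,t)$ minimizes $\int\theta_s^2\,ds$ among the Lipschitz CH fields.
\item[\rm(b)] $\theta$ is harmonic on every open set where a single grade occurs.
\item[\rm(c)] From a point $\xi$ with $k<\theta(\xi)<k+1$ and $V(\xi)\ne0$ there starts a path of grade $k$, ending in $G^{\ge k+1}$, along which $\theta$ increases with slope at least $2^{-n}|V(\xi)|$. There is an analogous descending path ending in $G^{\le k-1}$.
\end{itemize}
In particular, $\|V\|_\infty\le2^n\min\{K,1/d\}$.
\end{lemma}

\begin{proof}
Let $\tilde\bt^\perp$ be any Lipschitz CH field on $\sS(t)$, with angle function $\tilde\theta$. We have $\cL(t')\ge\int\tilde\bt\cdot\gamma_\xi(\cdot,t')\,d\xi$, with equality for $t'=t$. Integrating by parts and using the balance condition,
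$$
\cL(t')-\cL(t)\ge-\int\tilde\bt_\xi\cdot\big(\gamma(\cdot,t')-\gamma(\cdot,t)\big)\,d\xi .
$$
As $t,t'$ are arbitrary, $\cL$ is locally Lipschitz. Letting $t'\to t$ from both sides, we find for a.e. $t$ that $\cL'=-\frac2{\sqrt3}\int\tilde\theta_s\theta_s\,ds$ for every $\tilde\theta$. Hence $\int\theta_s(\tilde\theta_s-\theta_s)\,ds=0$, which gives (a). Where a single grade $k$ occurs, the only constraint is $k\le\theta\le k+1$. It is preserved by harmonic replacement, and (b) follows.

For (c), move in the direction in which $\theta$ increases, taking the steeper edge at each junction. By (b) the slope is at worst halved there, and no junction is met twice. Since $\theta$ is bounded, the path ends at a point where $\theta=k+1$. This point lies in $G^{\ge k+1}$, for otherwise a nonconstant harmonic function would have an interior maximum. The two paths together have length at most $2^n/|V(\xi)|$ and contribute at least $2^{-n}|V(\xi)|$ to $K$.
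\end{proof}

\subsection{Propagation of grades}
Fix $T'<T$. A \emph{box} around $(\xi_2,t_2)$ is a set $\cV\times[t_1,t_2]$ with $t_2\le T'$, where $\cV\subset G$ is a ball of small radius centered at $\xi_2$, and $t_2-t_1$ is small compared with this radius. The required smallness depends only on the flow and on $T'$.

\begin{lemma}[\textbf{Finite speed}]\label{lem:speed}
Let $\xi_2\in G^{\ge k}(t_2)$, and suppose that $|V|\le v(t)$ a.e. on the part of a box around $(\xi_2,t_2)$ where $\theta>k$. Then there is $\xi_1\in G^{\ge k}(t_1)\cap\cV$ such that
$$
|\gamma(\xi_1,t_1)-\gamma(\xi_2,t_2)|\le C\int_{t_1}^{t_2}v\,dt,
$$
with $C$ absolute. The same holds for $G^{\le k}$, with $\{\theta<k+1\}$ in place of $\{\theta>k\}$.
\end{lemma}

\begin{proof}
We may assume $v\le\|V\|_\infty$. Suppose first that $\theta\le k$ somewhere in the box, so that $|\theta-k|<5/4$ in it. Put $a:=e_{k-1+j}^\perp$ on each edge and $c:=\min\{1,(\theta-k+1)^+\}$. Then
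$$
(a\cdot\gamma_\xi)^+=c\,a\cdot\gamma_\xi,
$$
this density has support $G^{\ge k}$, and it is comparable to $|\gamma_\xi|$ on $\{\theta>k\}$. If instead $\theta>k$ in the whole box, at most three consecutive grades occur. We then obtain the same properties with $c:=1$ and $a$ the direction of the middle grade. In both cases the three outgoing vectors $a$ at a junction sum to zero.

Let $\zeta(x,t)\ge0$ be smooth in $x$, Lipschitz in $t$, and zero near the image of $\p\cV$. Set $I(t):=\int_\cV\zeta(\gamma,t)(a\cdot\gamma_\xi)^+d\xi$. We have
$$
I(t')\ge\int_\cV\zeta(\gamma(\cdot,t'),t')\,c(\cdot,t)\,a\cdot\gamma_\xi(\cdot,t')\,d\xi,
$$
with equality for $t'=t$. As in Lemma \ref{lem:curv}, $I$ is Lipschitz and we may differentiate the right-hand side. An integration by parts and \eqref{law} give, for a.e. $t$,
$$
I'=\int\zeta_t\,(a\cdot\gamma_\xi)^+-\int c\,(\nabla\zeta\wedge a)\,\theta_\xi-\int\zeta\,c_\xi\,a\cdot\gamma_t .
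$$
On $\{k-1<\theta<k\}$ we have $a=\nu$, and the last two terms contribute $-\int(\zeta c)_s\theta_s\,ds$. This is nonpositive: $\theta$ is harmonic there, $c=0$ where $\theta=k-1$, and the outer derivative of $\theta$ is nonnegative where $\theta=k$. The only other contribution comes from $\{\theta>k\}$. Hence
$$
I'\le\int(\zeta_t+Cv|\nabla\zeta|)\,(a\cdot\gamma_\xi)^+ .
$$
Choose $\zeta=\chi\big(|x-\gamma(\xi_2,t_2)|+C\int_{t_1}^tv\big)$, where $\chi$ is a nonincreasing cut-off whose support is slightly larger than $[0,C\int_{t_1}^{t_2}v]$. Then $I(t_1)\ge I(t_2)>0$, which proves the first assertion. The second follows by reflection.
\end{proof}

In particular, after shrinking it slightly, a monotone piece remains monotone with the same two grades for a short time.

\begin{lemma}\label{lem:param}
Parametrize with constant speed the bounded curves, and the unbounded ones up to fixed points far along their half-lines. Then the lengths $L$ of these arcs satisfy $|L'|\le CK$, and $|\gamma_t|\le CK$, with $C$ depending only on $n$.
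\end{lemma}

\begin{proof}
Near a junction $P$ each curve is a graph over the bisector of its sector, with slope at most $1/\sqrt3$ in absolute value and $|u_t|\le C\|V\|_\infty$. So, for a.e. $t$, the components $(a,h)$ of $P'$ in each of the three frames satisfy $|h|\le|a|/\sqrt3+C\|V\|_\infty$. In one frame $|h|\ge\sqrt3|a|$, whence $|P'|\le C\|V\|_\infty\le CK$.

As in Lemma \ref{lem:curv}, the length of the image of $[0,\xi]$ has time derivative $[\bt\cdot\gamma_t]_0^\xi-\frac2{\sqrt3}\int_0^\xi V^2ds$. This bounds first $L'$ and then $\bt\cdot\gamma_t$ by $CK$. Finally, $\nu\cdot\gamma_t=V$, and $\bt$ and $\nu$ are uniformly transversal.
\end{proof}

\subsection{Swept area}
By \eqref{law}, on every tree of $G$ there is a locally Lipschitz function $\Psi$ with
$$
\Psi_\xi=\tfrac12\gamma\wedge\gamma_\xi,\qquad\Psi_t=\tfrac12\gamma\wedge\gamma_t-\theta .
$$
For two points of $G\times[0,T']$ at distance $h$,
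\begin{equation}\label{psi}
\Psi(\xi',t')-\Psi(\xi,t)=\tfrac12\gamma(\xi,t)\wedge\gamma(\xi',t')-\int_t^{t'}\theta(\xi,\sigma)\,d\sigma+O(h^2).
\end{equation}
At a given time we set
$$
w(\xi,\xi'):=|\gamma(\xi)-\gamma(\xi')|,\qquad A(\xi,\xi'):=\Psi(\xi')-\Psi(\xi)-\tfrac12\gamma(\xi)\wedge\gamma(\xi').
$$
Thus $A$ is the signed area of the loop formed by the path from $\xi$ to $\xi'$ and by its chord. If both endpoints move along a fixed line, \eqref{psi} gives $\frac d{dt}A=\theta(\xi)-\theta(\xi')$.

\subsection{Necks}
A \emph{neck} is a pair of Lipschitz functions $u_1<u_2$ on a rectangle $I\times[t_1,t_2]$ whose graphs are paths in regular flows. At each junction on these graphs, the third curve must leave on the side facing away from the other graph. We orient both graphs from left to right, write $\vartheta_i=\theta_i+j_i$ with the same determination of the angle, and put $w:=u_2-u_1$. Note that $j_2-j_1$ is nonincreasing in $x$.

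Suppose that the two points over $x$ are joined by a path containing at most one junction, and that this path forms a Jordan curve with the vertical chord. Orient this curve counterclockwise. By the theorem of turning tangents, applied to a staircase approximation, $\vartheta$ increases along the path by at least $3-|\vartheta_2-\vartheta_1|$. The junction accounts for at most $1$. Hence the enclosed area satisfies
\begin{equation}\label{rate}
\p_t|A|\le-2+|\vartheta_2-\vartheta_1| .
\end{equation}

\begin{lemma}[\textbf{Comparison in a neck}]\label{lem:neck}
Let $f$ be Lipschitz on $I\times[t_1,t_2]$, with $f_t\le0$ and $-C(f-w)\le f_x\le0$ on $\{f>w\}$. If $w\ge f$ at time $t_1$ and $w>f$ at the ends of $I$ at all times, then $w\ge f$ everywhere.
\end{lemma}

\begin{proof}
Fix a time and a component $(x_l,x_r)$ of $\{f>w\}$. In it $w<f\le f(x_l)=w(x_l)$, so $w$ is not nondecreasing on any right neighbourhood of $x_l$. Since the cones are ordered, $(\vartheta_2-\vartheta_1)(x_l^+)\le0$. If $w$ were nonincreasing on a left neighbourhood of $x_r$, then $(f-w)_x\ge-C(f-w)$ there, and $f-w$ could not vanish at $x_r$. Hence $(\vartheta_2-\vartheta_1)(x_r^-)\ge0$. As $j_2-j_1$ is nonincreasing, for a.e. time
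$$
\int_{x_l}^{x_r}w_t\,dx=\big[\theta_2-\theta_1\big]_{x_l}^{x_r}\ge0 .
$$
Therefore $\int_I(f-w)^+dx$ is nonincreasing.
\end{proof}

Fix a small absolute angle $\epsilon_0$. We call a chord \emph{almost orthogonal} if, near each endpoint, the network avoids the open cone of half-opening $90^\circ-\epsilon_0$ which has its vertex at that endpoint and the chord as axis.

\begin{lemma}\label{lem:orth}
Suppose that a chord is vertical and almost orthogonal at time $t$. Then, near its endpoints and for times close to $t$, the two paths facing the chord form a neck, and $|\vartheta_2-\vartheta_1|\le3/2$ in it.
\end{lemma}

\begin{proof}
Consider the lower endpoint. If it is not a junction, it is interior to a monotone arc, which we may orient rightwards. The short chords leaving the endpoint have angle at most $\epsilon_0$, and those arriving at it have angle at least $-\epsilon_0$. By continuity, arbitrarily short arcs through the endpoint have chords within $\epsilon_0$ of the horizontal. If the endpoint is a junction, the sectors of the two curves adjacent to the cone span exactly $180^\circ$, so the short initial chords of both curves are within $\epsilon_0$ of the horizontal.

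Chords of fixed arcs vary continuously in time. By \eqref{chord}, near both endpoints and for nearby times we get $\vartheta_i\in[\omega-\frac14,\omega+\frac54]$, where $\frac\pi3\omega$ is the angle of the horizontal. The tangents are then within $75^\circ$ of the horizontal.
\end{proof}

\begin{corollary}[\textbf{Avoidance}]\label{cor:avoid}
Let $\cP$ be a closed set of pairs of points. Suppose that at time $t$ the minimum of $w$ over $\cP$ is positive, and is attained on a compact set interior to $\cP$. Then $\min_\cP w(t')\le\min_\cP w(t)$ for $t'<t$ close to $t$. The two points may also belong to different flows, one of which may be a convex hexagon moving by \eqref{law}.
\end{corollary}

\begin{proof}
A minimizing chord is almost orthogonal; make it vertical. Let $[x_1,x_2]$ be its connected component in the set of abscissae where $u_2-u_1$ equals the minimum. Each of these abscissae gives a minimizing chord. By Lemma \ref{lem:orth} the neck extends over a slightly larger interval $I$, which we choose so that $w$ exceeds the minimum at its ends. If the assertion failed, Lemma \ref{lem:neck} with a constant $f$ slightly above the minimum would give a contradiction.
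\end{proof}

\section{Short-time existence and uniqueness}

\subsection{Existence}
Let $\varrho(\sS)$ be the minimum of $1$, $d(\sS)$ and the lengths of the bounded curves.

\begin{proposition}\label{prop:exist}
A regular network $\sS^0$ generates a regular flow on some interval $[0,T_0]$. The time $T_0>0$ depends only on $n$ and on the following data:
\begin{itemize}
\item a positive lower bound $\varrho_0$ for $\varrho(\sS^0)$;
\item an upper bound for the length of $\sS^0$ in a disc outside which it consists of half-lines;
\item a positive lower bound for $w$ on the pairs at intrinsic distance at least $\varrho_0/8$.
\end{itemize}
\end{proposition}

\begin{proof}
{\it Step 1: polygonal motion.} A simple network evolves by the system for the heights of its segments studied in \cite{BKA}. The minimal $\theta$ is an integer at each simple vertex and is harmonic elsewhere. Its slopes depend smoothly on the lengths, and the condition on the slopes at a junction keeps the three translated lines concurrent. So the solution exists as long as no segment vanishes and the network stays embedded.

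By Lemma \ref{lem:curv}, the vertices move with speed at most $C/\varrho$. If $\varrho=d$, it is realized by a path made of at most three segments. If $\varrho$ is the length of a curve, then $\int V^2ds\le C/\varrho$ on this curve. In all cases
\begin{equation}\label{rho}
\varrho'\ge-C/\varrho .
\end{equation}
Suppose that some segments not ending at a junction vanish while $\varrho$ stays positive. At each point of collapse these segments and their two neighbours involve only two consecutive grades. The neighbours therefore become aligned or meet at $120^\circ$. The limit is simple, it has fewer segments, and $\varrho$ has not jumped down. We continue the motion from it.

{\it Step 2: a modification at a junction.} Let $\delta\ll\varrho$, and consider the three arcs of length $\delta$ issuing from a junction $P$ of a regular network. They form a monotone piece. After a rotation their endpoints are
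$$
Q_i=P+\alpha_ie_{2i}+\beta_ie_{2i+1},\qquad \alpha_i,\beta_i\ge0,\quad\alpha_i+\beta_i=\delta,\quad i\in\mathbb Z/3\mathbb Z .
$$
If all $\alpha_i>\delta/2$, or all $\beta_i>\delta/2$, we keep $P$. Otherwise there is $i$ with $\beta_i\ge\delta/2$ and $\alpha_{i+1}\ge\delta/2$, and we move $P$ by $\frac\delta6(e_{2i+1}+e_{2i+2})$. This decreases $\beta_i$ and $\alpha_{i+1}$ by $\delta/3$ and increases the other four coefficients by $\delta/6$.

In either case we can join the junction to each $Q_i$ by at most two segments, so that the three initial segments meet at $120^\circ$ and have length at least $\delta/6$. No new grade appears in the piece. Hence $\varrho$ and the constant speed parametrization change by at most $C\delta$.

{\it Step 3: approximate flows.} Apply Step 2 at every junction of $\sS^0$. Divide the rest of the network, apart from the half-lines, into arcs of length at most $\delta$. Replace each of them by at most two segments with the same endpoints and the same grades. We obtain a simple network with $\varrho\ge\varrho_0-C\delta$.

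Let it evolve as in Step 1, and repeat Step 2 at a junction whenever a segment ending there reaches length $\delta/12$. As long as $\varrho\ge\varrho_0/2$, two modifications at the same junction are separated by a time at least $c\varrho_0\delta$. Together with \eqref{rho}, this shows that $\varrho\ge\varrho_0/2$ up to time $c\varrho_0^2$, for small $\delta$. By Lemmas \ref{lem:curv} and \ref{lem:param}, the constant speed parametrizations satisfy
$$
|\gamma^\delta(\xi,t)-\gamma^\delta(\xi,t')|\le C(|t-t'|+\delta),\qquad|\theta^\delta_\xi|\le C,
$$
with $C$ depending on the data. Points at intrinsic distance at most $\varrho_0/4$ lie in a monotone piece. By the first estimate and the third datum, all other pairs stay a definite distance apart up to a time $T_0$ as in the statement. So the networks are uniformly embedded, and the construction works on $[0,T_0]$.

{\it Step 4: the limit.} Along a subsequence, $\gamma^\delta\to\gamma$ uniformly and $\theta^\delta\rightharpoonup\theta$ weakly$^*$. The map $\gamma$ is Lipschitz and $\gamma(\cdot,t)$ is injective. Fix $t$ and let $\bar\theta$ be a uniform cluster point of $\theta^\delta(\cdot,t)$. We pass to the limit in $\bt(\theta^\delta+j)\cdot\gamma^\delta_\xi=\|\gamma^\delta_\xi\|$ and use the lower semicontinuity of length. This shows that $\bar\theta$ defines a CH field, and that $\|\gamma_\xi\|$ is the limit of the constant speeds.

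The CH condition confines $\theta$ to an interval at each point, so it is convex. Hence $\theta(\cdot,t)$ satisfies it for a.e. $t$. At the remaining times we replace $\theta(\cdot,t)$ by a cluster point.

Finally, \eqref{law} is equivalent to
$$
\tfrac12\int_{\p\mathcal R}\gamma\wedge d\gamma=\int_{t_1}^{t_2}\big(\theta(\xi_2,t)-\theta(\xi_1,t)\big)\,dt\qquad\text{for all }\mathcal R=[\xi_1,\xi_2]\times[t_1,t_2].
$$
For $\gamma^\delta$, with the jumps filled by segments, this holds up to an error $O(\delta^2)$ for each of the $O(1/\delta)$ modifications. The curves $\gamma^\delta|_{\p\mathcal R}$ have bounded length and converge uniformly, so the identity passes to the limit.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{prop:unique}
Two regular flows $\sS(t)$, $\tilde\sS(t)$ with $\sS(0)=\tilde\sS(0)$ coincide as long as both exist.
\end{proposition}

\begin{proof}
It is enough to prove this for small $t$.

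{\it Step 1: the area between the flows.} Cover $\sS(0)$ by finitely many pieces, on each of which $|\theta(\cdot,0)-k|\le2/3$ for some integer $k$. By Lemma \ref{lem:speed}, after shrinking the pieces slightly, both flows have only the grades $k-1,k$ there for small $t$. The field $N(\cdot,0)$ is uniformly transversal to the corresponding sectors. Modify it near each junction so that on each curve it is constant and orthogonal to the bisector of the sector.

The short segments in the direction of this field, which we call \emph{fibres}, foliate a neighbourhood of each curve. We continue them by parallel segments slightly beyond the junctions. For small $t$, the corresponding curves of the two flows are Lipschitz graphs with respect to the fibres. On a fibre met by both curves, at the points $z$ and $\tilde z$, put
$$
g:=\Psi(z)-\tilde\Psi(\tilde z)+\tfrac12z\wedge\tilde z,
$$
where $\Psi=\tilde\Psi$ at $t=0$. Around a cycle, $\theta$ and $\tilde\theta$ have the same increment, hence so do $\Psi$ and $\tilde\Psi$. Thus $g$ is single-valued, and it does not depend on the choice of the origin. Along a curve, the derivative of $g$ is a positive multiple of the signed distance from $z$ to $\tilde z$. In particular $g$ is constant far along each half-line, and $M(t):=\max g(\cdot,t)$ is well defined and Lipschitz.

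We claim that \emph{if $\sS(t)\ne\tilde\sS(t)$, then $g$ has a maximum point at which $z=\tilde z$ and $\tilde\theta\le\theta$.}

{\it Step 2: maximum points at a junction.} Let $P,\tilde P$ be corresponding junctions, and normalize $\theta$ so that $k=0$. For the $i$-th curve use coordinates centered at $P$ whose $x$-axis bisects the sector. Write
$$
\tilde P=(a_i,h_i)=r(\cos\omega_i,\sin\omega_i),
$$
where the angles $\omega_i$ differ by $120^\circ$. The two curves are the graphs of $u$ on $x\ge0$ and of $\tilde u$ on $x\ge a_i$, with slopes in $[-\lambda,\lambda]$, $\lambda:=1/\sqrt3$. For $x\ge a_i^+$,
\begin{equation}\label{gjunction}
g(x)=g_0+\tfrac12a_ih_i+\int_{a_i}^x\tilde u-\int_0^xu,
\end{equation}
where $g_0:=\Psi(P)-\tilde\Psi(\tilde P)$ does not depend on $i$. Set
$$
q_i:=\frac{h_i^2-\lambda^2a_i^2}{4\lambda}=\frac{r^2(1-2\cos2\omega_i)}{12\lambda},\qquad\text{so that}\qquad q_i\le\frac{r^2}{4\lambda}=q_1+q_2+q_3 .
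$$
If $h_i\ge\lambda|a_i|$, we evaluate \eqref{gjunction} at $x=(h_i+\lambda a_i)/(2\lambda)$. Using $u\le\lambda x$ and $\tilde u\ge h_i-\lambda(x-a_i)$, we get
\begin{equation}\label{lower}
M\ge g_0+q_i .
\end{equation}

Suppose now that $r>0$ and that the first fibre $x=a_l^+$ of the $l$-th curve is a maximum point. Then $\tilde u\le u$ there, which forces $h_l\le\lambda|a_l|$. Moreover,
\begin{equation}\label{upper}
M\le g_0+\max\{0,-q_l\}.
\end{equation}
For $a_l\ge0$, this follows from \eqref{gjunction} and $u(x)\ge\max\{-\lambda x,\,h_l-\lambda(a_l-x)\}$ on $[0,a_l]$. For $a_l\le0$, it follows from $\tilde u(x)\le\min\{-\lambda x,\,h_l+\lambda(x-a_l)\}$ on $[a_l,0]$.

If some $\omega_i$ lies in $(30^\circ,150^\circ)$, then $i\ne l$ and $q_i>0$. The third angle is not $\pm90^\circ$, so also $q_i+q_l>0$. This contradicts \eqref{lower} and \eqref{upper}. Hence the angles are $30^\circ,150^\circ,270^\circ$, and $M=g_0$.

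On the curve with angle $30^\circ$, the inequality $g(a_i)\le g_0$ forces $u=\lambda x$ on $[0,a_i]$. So this fibre is a maximum point with $z=\tilde z=\tilde P$, and $\theta\ge0$ at that point. On the curve with angle $150^\circ$, the inequality $g(0)\le g_0$ forces $\tilde u$ to have slope $-\lambda$ on $[a_i,0]$. So $\tilde\theta\le0$ at $\tilde P$, and the claim holds in this case.

{\it Step 3: proof of the claim.} Suppose that there is no maximum point as in the claim. By Step 2, every maximum point is either an interior fibre or a common junction $P=\tilde P$. In both cases $z=\tilde z$, and therefore $\tilde\theta>\theta$. Since the cones are ordered, $\tilde u-u$ is nondecreasing near such a point, in Cartesian coordinates. Thus $g$ does not decrease as we move away from the point. It is then locally constant, and the networks coincide nearby. So the set of maximum points is open and closed, and $\sS(t)=\tilde\sS(t)$ by connectedness. The claim follows.

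{\it Step 4: conclusion.} Let $t$ be a point of differentiability of $M$ and a Lebesgue point of $\theta$ and $\tilde\theta$, seen as maps into continuous functions. Assume $\sS(t)\ne\tilde\sS(t)$ and take the fibre given by the claim. At time $t-h$ there is a fibre met by both curves within distance $Ch$ of it. By \eqref{psi} and $z=\tilde z$,
$$
M(t-h)\ge M(t)+h(\theta-\tilde\theta)-o(h)\ge M(t)-o(h).
$$
Hence $M'(t)\le0$. Exchanging the flows gives $(\min g)'\ge0$ at a.e. such time. The oscillation of $g$ is Lipschitz in time, vanishes exactly when the networks coincide, and has nonpositive derivative a.e. where it is positive. It is therefore identically zero.
\end{proof}

\section{Proof of Theorem \ref{teo:main}}\label{sec:proof}

Propositions \ref{prop:exist} and \ref{prop:unique} give the unique maximal flow. Assume that $T:=T^*$ is finite, and write $\tau:=T-t$.

\subsection{Convergence at the maximal time}
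Let $w_0>0$ be smaller than the mutual distances of the far parts of the half-lines of $\sS^0$. A point $z\notin\sS^0$ with $|z|$ large lies in an open half-strip of width $w_0/2$, parallel to some $e_k$ and disjoint from $\sS^0$, whose finite end is at distance $|z|/4$ from $z$. Place in this half-strip a very long symmetric convex hexagon, which contains $z$ and almost fills the width and the finite end.

Under the flow, the long sides of this hexagon move arbitrarily slowly, and the short ones move with speed at most $C/w_0$. By Corollary \ref{cor:avoid} it never meets the network. If $|z|$ exceeds a constant depending only on $\sS^0$ and $T$, it contains $z$ up to time $T$. Hence $\sS(t)=\sS^0$ outside a fixed disc for all $t<T$, and Lemma \ref{lem:curv}(a) gives
$$
\int_0^TK\,dt<+\infty .
$$
From now on we use the parametrization of Lemma \ref{lem:param}. By that lemma the lengths converge, and $\gamma(\cdot,t)$ converges uniformly to a Lipschitz map $\gamma_T$.

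Suppose, for a contradiction, that all the limit lengths are positive. Then the distance in $G$ is comparable to the intrinsic distance in $\sS(t)$, uniformly for $t<T$.

\subsection{Singular points}
We call $m\in G$ \emph{regular} if some neighbourhood of $m$ is a monotone piece with the same two grades for all $t$ close to $T$, and \emph{singular} otherwise. Near a regular point $\gamma_T$ is bi-Lipschitz, and $V$ is bounded up to time $T$ by Lemma \ref{lem:curv}(c).

\begin{lemma}\label{lem:singular}
The set of singular points is at most countable. For each singular point $m$ there is a constant $C_m$ with the following property. For $t$ close to $T$ there are points $\xi^\pm(t)$, tending to $m$ as $t\nearrow T$, such that
\begin{equation}\label{bulb}
w(\xi^-,\xi^+)\le C_m\tau,\qquad A(\xi^-,\xi^+)\ge\tau/2 .
\end{equation}
\end{lemma}

\begin{proof}
Applying Lemma \ref{lem:speed} repeatedly along a fine partition of $[t,t']$, we trace a point of $G^{\ge k}(t')$ back to a point of $G^{\ge k}(t)$. We call the resulting sequence a \emph{chain}. We can always take $v=\|V\|_\infty\le2^nK$. So, by Lemma \ref{lem:param}, a chain moves in $G$ by at most $C\int_t^TK$, which tends to zero as $t\nearrow T$. The same holds for $G^{\le k}$. Consequently the grades are bounded near $(m,T)$.

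Let $k^+$ be the largest $k$ such that $G^{\ge k}$ accumulates at $(m,T)$, and $k^-$ the smallest $k$ such that $G^{\le k}$ does. As $m$ is singular, $k^+-k^-\ge2$. Choose a small neighbourhood $\cV$ of $m$, containing no junction except possibly $m$, in which only grades from $k^-$ to $k^+$ occur for $t$ close to $T$. The ascending path of Lemma \ref{lem:curv}(c) from a point with $\theta>k^+$ must leave $\cV$. So must the descending path from a point with $\theta<k^-+1$. Hence, in a smaller neighbourhood of $m$,
\begin{equation}\label{slow}
|V|\le v_0\quad\text{on }\{\theta>k^+\}\cup\{\theta<k^-+1\}
\end{equation}
for a constant $v_0$. Chains in $G^{\ge k^+}$ and in $G^{\le k^-}$ can therefore be chosen to move in the plane with speed at most $Cv_0$.

Put the origin at $\gamma_T(m)$. Start such chains arbitrarily close to $(m,T)$, and let $\xi^\pm$ be their positions at time $t$. Along them $|\gamma|\le C\tau$, which gives the first inequality in \eqref{bulb}. Since $\theta$ is bounded near $(m,T)$ and $K$ is integrable, $\Psi$ has a limit there, which we normalize to be $0$. Along the first chain $\theta\ge k^+$, and along the second one $\theta\le k^-+1$, up to errors which vanish with the mesh. Summing \eqref{psi}, we obtain
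$$
\Psi(\xi^+,t)\ge k^+\tau-C\tau^2,\qquad\Psi(\xi^-,t)\le(k^-+1)\tau+C\tau^2 .
$$
Thus $A(\xi^-,\xi^+)\ge\tau-C\tau^2$, and \eqref{bulb} follows.

It remains to count the singular points. If \eqref{slow} held with $v_0=0$ in some neighbourhood of $(m,T)$, the chains would not move in the plane. The closed sets $G^{\ge k^+}(t)$ and $G^{\le k^-}(t)$ would then both contain the preimage of the origin. This is impossible, because $k^+>k^-+1$.

So at some times $t_i\to T$ there are paths of a single grade, which start at points tending to $m$ and leave $\cV$. Passing to a subsequence, they leave along the same branch at $m$. Since chains move by at most $C\int_{t_i}^TK$, no other grade later appears on these paths, except within this distance from their ends. Hence $m$ is an endpoint of an open interval of regular points. There are only countably many such points.
\end{proof}

\subsection{A weighted distance}
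Suppose that $m_0$ is a singular point. Fix $\Lambda:=8C_{m_0}$, and then $r>0$ such that $\Lambda r$ is smaller than a suitable absolute constant.

Call $m\in G$ \emph{generic} if all preimages of $\gamma_T(m)$ are regular points, are not junctions, and are points of differentiability of $\gamma_T$. The points lacking one of these properties form a null set, whose image is $\mathcal H^1$-null. As $\gamma_T$ is bi-Lipschitz near regular points, generic points are dense.

Choose finitely many generic \emph{cut points}, dividing $G$ into straight tails and small open trees with at most one junction each. We require that, for $t$ close to $T$, the image of each tree lies in a disc of radius $r$, whose center $z_0$ we fix. Around each cut point $m$ choose a short open interval $J_m$, which is monotone for $t$ close to $T$. If $m$ bounds a tail, we add the tail to $J_m$. The closures of these intervals are taken disjoint and made of regular points.

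Let $\cP$ be the set of pairs of distinct points which do not lie in the same $J_m$. For two points of the same open tree, set
$$
B(\xi,\xi'):=A(\xi,\xi')+(\gamma(\xi)-z_0)\wedge(\gamma(\xi')-z_0).
$$
For all other pairs, set $|B|:=+\infty$. In a tree, $|B-A|\le rw$, and $B$ is additive on triples of points with collinear images. Define
$$
R:=\frac{w}{\min\{1/4,\,|B|/\tau\}},\qquad\mu(t):=\inf_\cP R .
$$

\begin{lemma}\label{lem:weighted}
For $t$ close to $T$ we have $\mu(t)\ge\Lambda\tau$.
\end{lemma}

\begin{proof}
Two points which lie in the same tree and in a common monotone piece satisfy $|B|\le Crw$, and so $R>2\Lambda\tau$. A pair in $\cP\cap(\bar J_m\times\bar J_m)$ is either of this type or has $w\ge c>0$. The latter also holds if one of the points is far along a tail. Moreover $R$ is lower semicontinuous. Hence, for $t$ larger than some $t_0$, if $\mu(t)<\Lambda\tau$, then the infimum is positive and is attained on a compact set interior to $\cP$. The function $\min\{\mu,\Lambda\tau\}$ is continuous.

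We shall prove that, if $t>t_0$ and $\mu(t)<\Lambda\tau$, then
\begin{equation}\label{mono}
\mu(t')\le\mu(t)\quad\text{for $t'<t$ close to $t$.}
\end{equation}
This gives $\mu(t)\ge\min\{\mu(t_0),\Lambda\tau\}$ for all $t>t_0$, and the lemma follows. Note that minimizing pairs satisfy $w\le\Lambda\tau/4$.

{\it Step 1: if a minimizing pair contains a cut point $m$, then $|B|\ge\tau/3$ for all nearby pairs.}

The point $\gamma_T(m)$ has finitely many preimages. The arcs of $\gamma_T$ through them have a common tangent line, since otherwise they would cross before time $T$. Take this line as horizontal. For $t_0$ close to $T$, the network near $\gamma_T(m)$ then consists of finitely many ordered Lipschitz graphs with bounded $V$. By \eqref{chord}, any two of them satisfy $|\vartheta_2-\vartheta_1|\le3/2$ in a small neighbourhood.

Since $R(m,\cdot)=4w(m,\cdot)$, the other point of the pair is a nearest point to $\gamma(m,t)$ outside $J_m$. It therefore lies on a graph adjacent to that of $m$. If no nearby pair lies in a common open tree, there is nothing to prove.

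Otherwise, consider the vertical chord between these two graphs at the abscissa of $\gamma(m,t)$, and keep this abscissa fixed during $[t,T)$. The chord forms a Jordan curve with a path containing at most one junction. By \eqref{rate}, the enclosed area decreases at rate at least $1/2$ up to time $T$. So it is at least $\tau/2$ at time $t$. For the nearby pairs we deduce
$$
|B|\ge\tau/2-Crw\ge\tau/3 .
$$

{\it Step 2: \eqref{mono} holds if some minimizing pair has $|B|>\tau/4$.}

By continuity or by Step 1, $R=4w$ near this pair. So the pair is a local minimum of $w$. Make its chord vertical, and follow the interval $[x_1,x_2]$ on which $u_2-u_1=\mu/4$, as in Corollary \ref{cor:avoid}.

With the origin at $z_0$ and the upper point listed first, we have
\begin{equation}\label{AB}
A_x=w,\qquad B=A-xw .
\end{equation}
Hence $B$ is constant along $[x_1,x_2]$ as long as the pair stays in an open tree. When one of the points is a cut point, the pair is minimizing and Step 1 applies. Thus $|B|>\tau/4$ along the whole interval. By compactness, $R=4w$ over a slightly larger interval and for nearby times. The proof of Corollary \ref{cor:avoid} now gives \eqref{mono}.

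{\it Step 3: \eqref{mono} holds if all minimizing pairs have $|B|\le\tau/4$.}

Every minimizing pair then lies in an open tree. Moving one of its points by a length $\sigma$ changes $B$ by at most $Cr\sigma$. By minimality, it decreases $w$ by at most $C\Lambda r\sigma$. So all minimizing chords are almost orthogonal.

Choose a minimizing pair with the smallest $w$. We claim that its open chord does not meet the network. If it met the same open tree, then by additivity one of the two subchords would have a ratio $|B|/w$ at least as large. That subchord would be a shorter minimizing pair; it belongs to $\cP$ by the first observation of the proof. If the chord met the network elsewhere, one of the subchords would belong to $\cP$ and have $|B|=+\infty$, hence a smaller $R$. Both cases are impossible.

Take the origin at $z_0$, and rotate so that the chord is vertical and $B>0$ in \eqref{AB}. For $\mu'$ close to $\mu(t)$ we have $|\mu'x|\le\tau/2$. The inequality $R\ge\mu'$ for a vertical chord is then equivalent to
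$$
w\ge f:=\min\Big\{\frac{\mu'}4,\ \frac{\mu'A}{\tau+\mu'x}\Big\}.
$$
Where the second expression is the minimum,
\begin{equation}\label{f}
f_x=\frac{\mu'(w-f)}{\tau+\mu'x},\qquad f_t=\frac{\mu'A_t+f}{\tau+\mu'x}.
\end{equation}

Let $[x_1,x_2]$ be the component of our chord in the set of abscissae where $R=\mu(t)$. By \eqref{f} with $\mu'=\mu(t)$, the width $w$ is constant on it. So all these chords are shortest minimizing ones; they are almost orthogonal and their interiors avoid the network. By Lemma \ref{lem:orth} and compactness, we obtain a neck over a slightly larger interval $I$, for times close to $t$. The strip between its two graphs does not meet the network, $|\vartheta_2-\vartheta_1|\le3/2$, and we can arrange that $R>\mu(t)$ at the ends of $I$.

In this neck $A>0$, because $B>rw$. So \eqref{rate} gives $A_t\le-1/2$. Since $f\le\mu'/4$, \eqref{f} shows that $f$ satisfies the differential inequalities of Lemma \ref{lem:neck}. If $\mu(t')>\mu(t)$ for some $t'<t$ close to $t$, we apply that lemma on $I\times[t',t]$ with $\mu'$ slightly larger than $\mu(t)$. It gives $R\ge\mu'$ over $I$ at time $t$, a contradiction.
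\end{proof}

\subsection{Conclusion}
For $t$ close to $T$, the points $\xi^\pm$ given by Lemma \ref{lem:singular} for $m_0$ lie in the same open tree and form a pair of $\cP$. By \eqref{bulb}, they satisfy $|B|\ge\tau/2-rC_{m_0}\tau\ge\tau/4$. Hence
$$
R=4w\le4C_{m_0}\tau<\Lambda\tau,
$$
which contradicts Lemma \ref{lem:weighted}. So there are no singular points.

By compactness, $\varrho(\sS(t))$ is then bounded away from zero on $[0,T)$. For small $\rho>0$, the pairs at distance $\rho$ in $G$ lie in monotone pieces, and satisfy $w\ge c\rho$. Apply Corollary \ref{cor:avoid} to the pairs at distance at least $\rho$ in $G$. The minimum of $w$ over them cannot decrease while it is smaller than $c\rho$ and $w_0$, so it stays bounded away from zero.

All the data in Proposition \ref{prop:exist} are thus uniformly controlled for $\sS(t)$, $t<T$. Restarting at a time close to $T$, we extend the flow beyond $T$. This contradicts maximality, and therefore one of the limit lengths is zero.
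\qed

\section{Examples}\label{sec:examples}

We return to the time scale of Definition \ref{def:flow}.

\begin{proof}[Proof of Corollary \ref{cor:intro}]
A triod has no bounded curve, so $T^*=+\infty$. Along the loop of a spoon, $\vartheta$ increases by $6$, of which $1$ is due to the junction. Hence $\theta$ increases by $5$, and the enclosed area equals $A_0-10t/\sqrt3$. In particular $T^*$ is finite. The loop is the only bounded curve, so its length tends to zero at $T^*$. The area then tends to zero as well, which determines $T^*$.
\end{proof}

\begin{example}\label{exa:trail}
Consider the simple triod whose curves, starting from the junction, are as follows:
\begin{itemize}
\item the segments $ae_0$, $L_1e_1$, $e_2$, followed by a half-line in the direction $e_1$;
\item the segments $L_2e_2$, $e_1$, followed by a half-line in the direction $e_2$;
\item a half-line in the direction $e_4$.
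\end{itemize}
Initially $L_1,L_2\ge3$, and $a>0$ is small. Along the polygonal flow $a'=-4/(3L_1)$. So the first segment vanishes at a small time $T^\dag$, while the other segments survive. By Corollary \ref{cor:intro}, $T^*=+\infty$.

Just after $T^\dag$ the flow is explicit. Set $\theta=1$ at the junction and on the third curve. Let $\theta$ go linearly from $1$ to $2$ on the segment of length $L_1$, from $1$ to $0$ on the segment of length $L_2$, and be constant beyond them. These two segments translate towards each other, and
$$
L_1'=-\frac4{3L_2},\qquad L_2'=-\frac4{3L_1},\qquad P'=\frac43\Big(\frac{e_1}{L_2}+\frac{e_2}{L_1}\Big),
$$
where $P$ is the junction. The third curve stays still and is prolonged by the trajectory of $P$. This is allowed, because $-P'$ lies in the sector between $e_4$ and $e_5$.

We have obtained a regular flow, which is the only one by Theorem \ref{teo:main}. The ratio $L_1/L_2$ is constant, so the trajectory of $P$ is a segment parallel to $L_1e_1+L_2e_2$. This segment is not parallel to any facet of $B^\phi$. Hence the flow has no regular continuation within the admissible polygonal networks of \cite{BKA}.
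\end{example}

\end{document}
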